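\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Mon}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Zz}{\mathcal{Z}}

\begin{document}
\title{On Pillay's conjecture about minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a countable complete theory with an infinite minimal model has infinitely many countable models if it does not have the strict order property, if it eliminates $\exists^\infty$, or if its types over finite sets have finite multiplicity. This settles a conjecture of Pillay from 1978 for these three classes of theories.
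\end{abstract}

\section{Introduction}

A model is minimal if it has no proper elementary substructure. Pillay conjectured in~\cite{P78} that a countable complete theory with an infinite minimal model has infinitely many countable models. We prove this when no formula has an infinite increasing chain of finite instances (Theorem~\ref{mainA}). This covers all theories without the strict order property and all theories which eliminate $\exists^\infty$. We also prove it, with no assumption on orders, when types over finite subsets of the minimal model have finite multiplicity (Theorem~\ref{mainB}). We do not settle the full conjecture: the case where both hypotheses fail remains open.

The conjecture holds for superstable and supersimple theories by the theorems of Lachlan~\cite{La} and Kim~\cite{Kim}. Pillay showed in~\cite{P78} that a minimal prime model has an infinite definable subset $D$ contained in the algebraic closure of a finite tuple $c$. For empty $c$ he obtained four models when the elements of $D$ are named~\cite{P78} or have bounded degree~\cite{P80}. The conjecture for elementary diagrams was proved by Pillay~\cite{P82} for structures without order and by Tanovi\'c~\cite{T10,T11} in general. The survey~\cite{PT25} lists the conjecture as open. It also lists the conjecture that every theory with finitely many, but more than one, countable models has the strict order property. Corollary~\ref{sop} confirms the latter for theories with a minimal model.

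One cannot simply name $c$, since constants may raise the number of countable models from finite to infinite~\cite{W}. So we have to compare the dimensions of all conjugates of $D$, as Baldwin and Lachlan~\cite{BL} and Bouscaren and Lascar~\cite{BoL} did for $\omega$-stable theories. Their arguments use stability. In our setting the difference of two dimensions is an integer-valued cocycle, and we show that it vanishes by looking at a minimal flow in a space of types.

Section~\ref{sec:thin} introduces tame sets, and Section~\ref{sec:dim} shows that a tame set yields infinitely many countable models. In Sections~\ref{sec:chain} and~\ref{sec:mult} we find, under each of the two hypotheses, either a tame set or uncountably many countable models.

\section{Thin sets and tame sets}\label{sec:thin}

Let $T$ be a countable complete theory with infinite models. We assume that $T$ is small, since otherwise it has $2^{\aleph_0}$ countable models. So there are prime models over all finite sets. We write $M$ for the prime model. If $T$ has a minimal model, it is $M$. We work in a monster model $\Mon$, and models and algebraic closures include imaginaries. Definable means definable with parameters. Recall that if $T$ has uncountably many countable models after naming a finite tuple, then so does $T$.

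\begin{defi}\rm
Let $c\in M$ be a finite tuple. An infinite $c$-definable set $D$ is \emph{thin} over $c$ if $D(M)\subseteq\acl(c)$. We then write $K=\acl(c)$ and $C=D(M)=D\cap K$. The \emph{trace} of a definable set $X\subseteq D$ is $X\cap C$. We call $X$ \emph{negligible} if its trace is finite and \emph{null} if its trace is empty.
\end{defi}

The next lemma is essentially from~\cite{P78}.

\begin{lemma}\label{pillay}
Let $M$ be minimal, $A_0\subseteq M$ finite and $b\in M\setminus\acl(A_0)$. Then there are a finite $A$ with $A_0\subseteq A\subseteq M$ and some $e\in M$ such that $b\notin\acl(A)$, but all realizations of $\tp(b/A)$ in $M$ lie in $\acl(Ae)$. In particular there is a thin set in the home sort.
\end{lemma}
\begin{proof}
Suppose not. Let $A\supseteq A_0$ be a finite subset of $M$ with $b\notin\acl(A)$, and let $e\in M$ satisfy a given formula over $A$. Some $b'\equiv_Ab$ in $M$ lies outside $\acl(Ae)$. By homogeneity of $M$ there is $e'\equiv_Ae$ in $M$ with $b\notin\acl(Ae')$. Iterating this, we build an elementary substructure of $M$ which misses $b$, a contradiction. For the last assertion, either the home sort is thin over $\emptyset$, or we take a real $b\notin\acl(\emptyset)$ and the locus of $\tp(b/A)$.
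\end{proof}

\begin{lemma}\label{algdef}
If $M$ is minimal and $D$ is thin over $c$, then every $M$-definable subset of $D$ is $K$-definable.
\end{lemma}
\begin{proof}
Otherwise apply Lemma~\ref{pillay} to $A_0=c$ and to the code $b$ of the set. Let $\mathcal T\subseteq2^C$ consist of the traces of the sets coded by the realizations of $\tp(b/A)$ in $\Mon$. This is an infinite orbit of the compact group of $A$-elementary permutations of $C$, so it is closed and has no isolated point. The traces which come from realizations in $M$ are dense in $\mathcal T$. By smallness the $Ae$-elementary permutations have only countably many orbits on $\mathcal T$. These are closed, so one of them has interior. It contains a trace which comes from $M$, and is therefore finite. This is a contradiction.
\end{proof}

\begin{defi}\rm
A formula $\varphi(x,z)$ without parameters is \emph{bounded} if $\varphi(M,b)$ is finite for every $b\in M$. We let $\cl(A)$ be the union of the sets $\varphi(\Mon,a)$, where $\varphi$ is bounded and $a$ is a tuple from $A$.
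\end{defi}

\noindent\textbf{Remarks}
\begin{enumerate}
\item $\cl$ is an invariant finitary closure operator, and $\acl(A)\subseteq\cl(A)$.
\item Let $A$ be finite and $X\subseteq\cl(A)$ definable. By compactness $X$ is contained in an instance over $A$ of a bounded formula. As a finite set has only finitely many subsets, the code of $X$ lies in $\cl(A)$.
\end{enumerate}

\begin{defi}\rm
A set $D$ which is thin over $c$ is \emph{tame} if
\begin{enumerate}[(T1)]
\item for every $\varphi(x,z)$ the set of all $b$ such that $\varphi(D,b)$ is negligible is $c$-definable;
\item every definable subset of $D$ differs from a $K$-definable set by a negligible set;
\item for all $a,b\in D\setminus C$ there is some $b'\equiv_Kb$ in $\cl(ca)$.
\end{enumerate}
\end{defi}

Let $D$ be tame and let $\tau$ be a nonalgebraic type over $K$ which contains $D$. By (T2), $\tau$ has a unique global extension which contains no negligible set. We call these extensions the \emph{generic types} of $D$. They are finitely satisfiable in $C$, and every definable subset of $D$ which is not negligible belongs to one of them. They are also definable over $K$. Indeed, $\varphi(x,b)$ belongs to the generic extension of $\tau$ if and only if $E\setminus\varphi(D,b)$ is negligible for some $E\in\tau$. By (T1) this is an open condition on $\tp(b/K)$, and the same holds for $\neg\varphi$.

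\section{Dimensions of conjugates of a tame set}\label{sec:dim}

In this section $D$ is tame over $c$. Let $P$ be the locus of $\tp(c)$, a $0$-definable set. For $d\in P$ we have the conjugates $D_d$ and $C_d$ of $D$ and $C$, with their negligible sets and generic types.

\begin{lemma}\label{basic}
Let $d,d'\in P\cap A$.
\begin{enumerate}
\item $D_d\cap\cl(A)$ is the union of the negligible $A$-definable subsets of $D_d$.
\item If $a\in D_d\setminus\cl(A)$ and $b\in D_{d'}\setminus\cl(Aa)$, then $a\notin\cl(Ab)$.
\item If $\tp(b/A)$ is isolated, then $D_d\cap\cl(Ab)=D_d\cap\cl(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (T1) some formula $\delta_\varphi(z,y)$ says that $y\in P$ and $\varphi(D_y,z)$ is negligible. For parameters from $M$ negligible means finite. So $x\in D_y\wedge\varphi(x,z)\wedge\delta_\varphi(z,y)$ is bounded. Conversely, if $\varphi$ is bounded, the sentence $\forall z\,\forall y{\in}P\;\delta_\varphi(z,y)$ is true in $M$.

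2. Otherwise $\varphi(a,b)$ holds for a formula $\varphi(x,y)$ over $A$ such that all sets $\varphi(D_d,b')$ are negligible. By 1, $b$ realizes a generic type $\q$ of $D_{d'}$ over $\acl(Aa)$. The set $\{x\in D_d:\varphi(x,y)\in\q\}$ is definable over $\acl(A)$ and contains $a$, so it has infinite trace. But this trace is contained in $\varphi(D_d,b)$.

3. A negligible $Ab$-definable set becomes null when we remove a suitable finite $d$-definable set. The union of the $A$-conjugates of this null set is null and $A$-definable.
\end{proof}

So $X\mapsto\cl(AX)$ induces a pregeometry on the union of the sets $D_d$, $d\in P\cap A$. We write $\rk(X/A)$ for its rank. A sequence in $D_d$ which is independent over $A$ realizes over $\cl(A)$ a product of generic types. The factors are determined by the types of its terms over $\acl(d)$.

\begin{lemma}\label{finrank}
Negligible subsets of $D$ have finite rank over $c$.
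\end{lemma}
\begin{proof}
Otherwise there is a bounded formula $\varphi$ such that some set $X_z=\varphi(D,z)$ has infinite rank. Let $E\subseteq C$ be finite and contained in a set $X_s$ of infinite rank. We show that some larger finite subset of $C$ has the same property. By compactness some $X_z$ then has infinite trace, which is impossible.

Let $y_0,y_1,\ldots\in X_s$ be independent over $c$. Choose $t_n$ with isolated type over $cEy_{<n}$ such that $E\cup y_{<n}\subseteq X_{t_n}$. By Lemma~\ref{basic}(3), $X_{t_n}\subseteq\cl(cy_{<n})$. So the code of $H_n=X_s\cap X_{t_n}$ lies in $\cl(cy_{<n})$. For definable $H\subseteq D$ put
\[Y(H)=\{y\in D:\exists z\;H\cup\{y\}\subseteq X_z\}.\]
The set $Y(H_n)$ is definable over $\cl(cy_{<n})$ and contains $y_n$, so it is not negligible. By (T1) and compactness there is some $t$ such that $H=X_s\cap X_t$ contains $E$ and all $y_n$, and $Y(H)$ is not negligible. We can add to $E$ any element of the trace of $Y(H)$.
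\end{proof}

For finite $A$ and $d\in P\cap A$ define
\[w_A(d)=\rk(D_d\cap\cl(A)/d).\]
For a model $N$ and $d\in P(N)$ let $w_N(d)$ be the supremum of $w_A(d)$ over all finite $A\subseteq N$ which contain $d$. It is preserved by isomorphisms.

\begin{lemma}\label{weight}
Let $A\subseteq B$ be finite and $d\in P\cap A$. Then $w_A(d)$ is finite and
\[w_B(d)=w_A(d)+\rk(D_d\cap\cl(B)/A).\]
\end{lemma}
\begin{proof}
Write $D_d\cap\cl(A)$ as the union of an increasing sequence of negligible $A$-definable sets $X_j$. Their ranks $n_j$ over $d$ are finite. Assume that they are unbounded, and choose $(y_i)_{i<\omega}$ such that $(y_i)_{i<n_j}$ is a basis of $X_j$. For $S\subseteq\omega$ let $y^S_i=y_i$ if $i\in S$. Choose the remaining $y^S_i\equiv_{\acl(d)}y_i$ independent over $d\cup\{y_i:i<\omega\}$. Some automorphism over $d$ maps $(y_i)$ to $(y^S_i)$. Let $A^S$ and $X^S_j$ be the images of $A$ and $X_j$. Then $\tp(AA^S)$ determines the numbers
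\[\rk(X_j\cup X^S_j/d)=n_j+|\{i<n_j:i\notin S\}|.\]
This gives $2^{\aleph_0}$ types, a contradiction. So $D_d\cap\cl(A)$ has a finite basis $F$ over $d$.

Let $\bar b$ be a basis of $D_d\cap\cl(B)$ over $A$, of length $m$. For the equation it suffices to show that $D_d\cap\cl(A\bar b)\subseteq\cl(dF\bar b)$. Let $a$ enumerate $A$ and put $X(\bar u,z)=\varphi(D_d,\bar u,z)$ for a bounded formula $\varphi$. Let $\q(\bar u)$ be the product of generic types which $\bar b$ realizes over $\cl(A)$. It is definable, and finitely satisfiable in $C_d^m$. So
\begin{equation}\label{germ}
\text{``}X(\bar u,z)=X(\bar u,a)\text{''}\in\q(\bar u)
\end{equation}
is a definable condition on $z$, and it follows from the conditions $X(\bar e,z)=X(\bar e,a)$ for $\bar e\in C_d^m$. By compactness finitely many $\bar e$ suffice. Let $E$ consist of $d$ and the codes of the corresponding sets $X(\bar e,a)$. These sets lie in $\cl(dF)$, so $E\subseteq\cl(dF)$. We can now choose a formula $\psi(z)$ which isolates a type over $E$ and implies~(\ref{germ}). Put
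\[U(\bar u)=\bigcup\{X(\bar u,z):\ \models\psi(z)\}.\]
For $\bar e\in C_d^m$ we have $U(\bar e)\subseteq\cl(E)$ by Lemma~\ref{basic}(3), so $U(\bar e)$ is negligible. By (T1) and finite satisfiability $U(\bar b)$ is negligible. By~(\ref{germ}) the formula $X(\bar u,a)\subseteq U(\bar u)$ belongs to $\q$. Hence $X(\bar b,a)\subseteq U(\bar b)\subseteq\cl(dF\bar b)$.
\end{proof}

\begin{defi}\rm
Let $d,d'\in P$. A \emph{correspondence} is a definable relation $R\subseteq D_d\times D_{d'}$ whose fibres in both directions are negligible and whose two projections are not. We write $d\sim d'$ if there is one.
\end{defi}

If $d,d'\in A$ and some $a\in D_d\setminus\cl(A)$ and $b\in D_{d'}$ satisfy $\cl(Aa)=\cl(Ab)$, then the conjunction of two bounded formulas witnesses $d\sim d'$. By (T1), whether an instance of a given formula is a correspondence is a first-order condition on $d$, $d'$ and the parameters.

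\begin{lemma}\label{cocycle}
The relation $\sim$ is an equivalence relation. If $d\sim d'$, the integer $h(d,d')=w_A(d)-w_A(d')$ is the same for all finite $A$ which contain $d$ and $d'$.
\end{lemma}
\begin{proof}
Call a finite set $A\ni d,d'$ large if some correspondence $R$ is defined over it. We claim that then for every $a\in D_d$ there is $b\in D_{d'}$ with $\cl(Aa)=\cl(Ab)$, and vice versa. We may assume $a\notin\cl(A)$. The first projection of $R$ belongs to a generic type $\p$. By (T3) and exchange some $a'$ with $\cl(da')=\cl(da)$ realizes $\p$ over $\acl(d)$, and hence over $A$. Take $b$ with $R(a',b)$.

Transitivity of $\sim$ follows. It also follows that for large $A$ and $B\supseteq A$ the sets $D_d\cap\cl(B)$ and $D_{d'}\cap\cl(B)$ have the same rank over $A$. By Lemma~\ref{weight} the difference $w_A(d)-w_A(d')$ is therefore constant on large sets. Any finite $A\ni d,d'$ can be made large by adding a tuple with isolated type over $A$, and this changes neither $w_A(d)$ nor $w_A(d')$.
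\end{proof}

Note that $h(d,d')$ depends only on $\tp(dd')$, and that $h(d,d'')=h(d,d')+h(d',d'')$.

\begin{lemma}\label{vanish}
If $\sim$ has finitely many classes, then $h=0$.
\end{lemma}
\begin{proof}
Let $d\sim d'$. Take a countable saturated model $N$ which contains $d$ and $d'$, and an automorphism $\sigma$ of $N$ with $\sigma d=d'$. Every $\sim$-class meets $N$ and is a union of $N$-definable sets. So the classes are $N$-definable. The types over $N$ of elements $x\sim d$ form a compact $\sigma$-invariant space. Let $Y$ be a minimal nonempty closed subset with $\sigma Y=Y$. Define $f$ on $Y$ by $f(\tp(x/N))=h(x,d)$. Then
\[f(\sigma p)=f(p)+h(d',d).\]
The restrictions to $d$ of the types in $Y$ form a countable closed set, which has an isolated point. So $f$ is constant on a nonempty open subset $U$ of $Y$, and hence on each $\sigma^nU$. By minimality and compactness finitely many of these sets cover $Y$. Thus $f$ is bounded, and $h(d',d)=0$.
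\end{proof}

\begin{theorem}\label{tame}
If there is a tame set, $T$ has infinitely many countable models.
\end{theorem}
\begin{proof}
Assume first that $\sim$ has finitely many classes, with representatives $d_1,\ldots,d_k$. Let $A$ be a finite set which contains each $d_i$ together with $n$ elements of $D_{d_i}$ independent over $d_i$. Let $N$ be prime over $A$. If $d\in P(N)$ and $d\sim d_i$, then $w_N(d)=w_N(d_i)=w_A(d_i)$ by Lemmas~\ref{vanish} and~\ref{basic}(3). So the least value of $w_N$ is finite and at least $n$. Since $n$ is arbitrary, there are infinitely many such $N$.

Now assume that there are infinitely many classes. Given $k$, let $A_0$ consist of pairwise inequivalent $d_1,\ldots,d_k$. Build finite sets $A_0\subseteq A_1\subseteq\cdots$ by two kinds of steps. In the first we add an element with isolated type over $A_n$. In the second we add an element of $D_d\setminus\cl(A_n)$, where $d\in P\cap A_n$ is not equivalent to any $d_i$. Neither kind enlarges $D_{d_i}\cap\cl(A_n)$. We can arrange that the union is a model $N$, and that the second step is taken infinitely often for each eligible $d\in P(N)$. By Lemma~\ref{cocycle}, $w_N(d)$ is finite if and only if $d$ is equivalent to some $d_i$. So $k$ is determined by the isomorphism type of $N$.
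\end{proof}

\section{Theories without chains of finite sets}\label{sec:chain}

\begin{defi}\rm
$T$ has a \emph{chain of finite sets} if there are a formula $\varphi(x,z)$, with $x$ a single variable of the home sort, and parameters $b_k$ such that the sets $\varphi(\Mon,b_0)\subsetneq\varphi(\Mon,b_1)\subsetneq\cdots$ are all finite.
\end{defi}

Until Theorem~\ref{mainA} we assume that $M$ is minimal and that $T$ has no chain of finite sets. We use this in the following form.
\begin{itemize}
\item[$(\ast)$] If the sets $F_k=\varphi(\Mon,b_k)$, $k<\omega$, are finite, then only finitely many elements belong to $F_k$ for all large $k$.
\end{itemize}
To see this, pass to a subsequence along which the types of $b_k$ over $\bigcup_jF_j$ converge, and let $b$ realize the limit. Each of the sets $F_k\cap\varphi(\Mon,b)$ is contained in all sufficiently late ones. If $(\ast)$ fails, their union is infinite, so they include a chain.

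By Lemma~\ref{pillay} and smallness there is a thin set $D$ in the home sort with a unique nonalgebraic type over $c$. Let $\St$ be the space of its extensions to $K$. The compact group $G$ of $c$-elementary permutations of $K$ acts transitively on $\St$. Call a formula $\chi(x,y)$ over $c$ \emph{null} if $\chi(a,D)$ is null for all $a\in D\setminus C$. For $\sigma,\tau\in\St$ write $\sigma\to\tau$ if $\chi(a,b)$ holds for some $a\models\sigma$, some $b\models\tau$ and some null $\chi$. Equivalently, some $b\models\tau$ lies in a null $Ka$-definable set, since the union of the finitely many $ca$-conjugates of such a set is null. Null formulas are closed under disjunction and composition, so $\to$ is a $G$-invariant preorder.

\begin{lemma}\label{classes}
For $\sigma\in\St$ the set $\Gamma=\{g\in G:\sigma\to g\sigma\}$ is a closed subgroup of $G$. So $\to$ is an equivalence relation with quotient $G/\Gamma$. It is witnessed by a single null formula $\chi$.
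\end{lemma}
\begin{proof}
$\Gamma$ is a semigroup which contains the stabilizer $H$ of $\sigma$. Its closure $\overline\Gamma$ is a group, as $G$ is compact. By smallness there are only countably many double cosets $HgH$. So one of them has nonempty interior $O$ in $\overline\Gamma$. This double coset meets $\Gamma$ and hence lies in $\Gamma$. For $g\in\overline\Gamma$ the open set $O^{-1}g$ meets $\Gamma$, whence $g\in O\Gamma\subseteq\Gamma$.

Each null formula witnesses a closed subset of $\Gamma$. One of these sets has interior, so finitely many of its translates cover $\Gamma$. This gives $\chi$ as a finite disjunction of compositions.
\end{proof}

\begin{prop}\label{open}
If $\Gamma$ is open, there is a tame set.
\end{prop}
\begin{proof}
Replace $D$ by a $K$-definable subset whose nonalgebraic types form one class, and add its code to $c$. This does not change $K$. Then (T3) will follow from (T1) by the argument for Lemma~\ref{basic}(1).

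For $X\subseteq D$ let $X^\chi=\{y\in D:\exists x{\in}X\;\chi(x,y)\}$. If $X$ is null, so is $X^\chi$. If $X$ is infinite and $M$-definable, then $X^\chi$ is $K$-definable by Lemma~\ref{algdef}, and it meets every nonalgebraic type over $K$ in $D$. So it is cofinite in $D$.

Let $X_z=\varphi(D,z)$. Let $b$ be arbitrary, and let $b_k\in M$ be such that $\tp(b_k/K)$ converges to $\tp(b/K)$. If infinitely many $X_{b_k}$ are finite, then $X_b$ is negligible by $(\ast)$. Conversely, let $X_b$ have finite trace $E$. Then $(X_b\setminus E)^\chi$ is null, so every element of $C$ lies in $D\setminus(X_{b_k}\setminus E)^\chi$ for all large $k$. By $(\ast)$ only finitely many $X_{b_k}$ are infinite.

The types over $K$ realized in $M$ are dense. So we have shown that negligibility of $X_b$ is a continuous function of $\tp(b/K)$. It is invariant over $c$, and (T1) follows. If $b'\equiv_Kb$, then $X_b\triangle X_{b'}$ is null. By (T1) and compactness $X_b\triangle X_{b'}$ is negligible for some $b'\in M$. Lemma~\ref{algdef} now gives (T2).
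\end{proof}

The other case is an analogue of Saffe's conjecture, which Newelski~\cite{N} proved for weakly minimal types. The use of open orbits in spaces of strong types comes from his work.

\begin{prop}\label{notopen}
If $\Gamma$ is not open, $T$ has $2^{\aleph_0}$ countable models.
\end{prop}
\begin{proof}
For $a\in D\setminus C$ let $\pi(a)\in G/\Gamma$ be the class of $\tp(a/K)$. Let $B\ni c$ be finite. Call $a\in D\setminus C$ \emph{plain} over $B$ if $\tp(a/B)$ is isolated among the types of elements of $D\setminus C$. Adding finitely many elements of $K$ to $B$ does not affect this. Call a $K$-definable $U\subseteq D$ \emph{clean} over $B$ if it has no nonempty null $KB$-definable subset. Then the type over $KB$ of any element of $U$ is the limit of a sequence of types of elements of $C$. A sequence $(a_j)$ is \emph{admissible} if the $\pi(a_j)$ are distinct and $a_j$ is plain over $ca_{<i}$ whenever $i\le j$.

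\medskip\noindent\emph{Claim.} If $(a_j)_{j<n}$ is admissible and $U\subseteq D$ is $K$-definable with no $\pi(a_j)$ in $\pi(U\setminus C)$, then $U$ is clean over $ca_{<n}$.

\medskip
For $n=0$ this is thinness, and for $n=1$ it is the definition of $\to$. Let $n\ge2$ and put $B=ca_{<n-2}$, $a=a_{n-2}$ and $a'=a_{n-1}$. By induction $U$ is clean over $Ba$ and over $Ba'$. For the same reason $a$ lies in a set which is clean over $B$, and $a'$ lies in a set which is clean over $Ba$.

Suppose that $U$ has a nonempty null $KBaa'$-definable subset. Add the algebraic parameters involved to $B$. By plainness and smallness there are $b\in U\setminus C$ and a formula $\varphi(x,x',y)\in\tp(aa'b/B)$, defining a subset of $D^2\times U$, all of whose solutions with $x,x'\notin C$ realize $\tp(aa'b/B)$.

Let $e_k\in C$ converge to $b$ over $KBa'$. The sets $\varphi(D,a',e_k)$ are contained in $C$ and are therefore finite. By $(\ast)$, $\varphi(D,a',b)$ is negligible. After excluding a finite $c$-definable set of values of $x$, we may assume that it is null.

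Now let $e_k\in C$ converge to $a$ over $KB$, and put
\[F_k=\{u:\exists y\;\varphi(a,u,y)\wedge\varphi(e_k,u,y)\}.\]
If $u\notin C$ and $\varphi(a,u,y)$ holds, then $\varphi(D,u,y)$ is null. So $F_k\subseteq C$, and $F_k$ is finite. As $\tp(a'/KBa)$ is finitely satisfiable in $C$, infinitely many $u\in C$ satisfy $\exists y\,\varphi(a,u,y)$. For each of them we can choose $y\in C$, since $U$ is clean over $Ba$. Then $\varphi(x,u,y)\in\tp(a/KB)$, so $u\in F_k$ for all large $k$. This contradicts $(\ast)$ and proves the claim.

\medskip
Give $G/\Gamma$ a compatible $G$-invariant ultrametric and fix a point $o$. It is not isolated, so there are nonempty spheres around $o$ with radii $r_0>r_1>\cdots$ tending to $0$. These spheres are clopen. For an infinite set $I=\{i_0<i_1<\cdots\}$ choose an admissible sequence such that $\pi(a_n)$ has distance $r_{i_n}$ from $o$. To find $a_n$, shrink a definable set successively over $c$, $ca_0$, \ldots, $ca_{<n}$, using smallness each time.

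Let $U$ be $K$-definable and such that $\pi(U\setminus C)$ misses the closed set $\{o\}\cup\{\pi(a_n):n<\omega\}$. By the claim, the partial type $x\in U\setminus C$ is not isolated over $K\cup\{a_n:n<\omega\}$. Let $N_I$ be a countable model which contains this set and omits all these types. The nonzero distances between points of $\pi(D(N_I)\setminus C)$ are exactly the $r_i$ with $i\in I$. So the structures $(N_I,c)$ are pairwise non-isomorphic.
\end{proof}

Theorem~\ref{tame} and Propositions~\ref{open} and~\ref{notopen} give our first main result.

\begin{theorem}\label{mainA}
A countable complete theory with an infinite minimal model and without a chain of finite sets has infinitely many countable models.\qed
\end{theorem}

\begin{cor}\label{sop}
If a countable complete theory has an infinite minimal model and only finitely many countable models, then it has the strict order property and does not eliminate $\exists^\infty$.\qed
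\end{cor}

\section{Theories with finite multiplicities}\label{sec:mult}

The multiplicity of a type over $A$ is the number of its extensions to $\acl(A)$. Until Theorem~\ref{mainB} we assume that $M$ is minimal, that all types over finite subsets of $M$ have finite multiplicity, and that $T$ has at most countably many countable models.

If $D$ is thin over $c$, there are then only countably many types over $KB$ for each finite $B$. So some $K$-definable subset of $D$ has a unique nonalgebraic type over $K$. By Lemma~\ref{algdef} its $M$-definable subsets are finite or cofinite. We replace $D$ by this set and enlarge $c$ so that it is $c$-definable. All elements of $D\setminus C$ now have the same type over $K$. We will show that $D$ is tame.

The first step is a version, for algebraic elements, of Tanovi\'c's theorem on types directed by constants~\cite{T10}. Claims 1 and 2 below adapt arguments of Ili\'c~\cite{I} and Tanovi\'c~\cite{T22} for discrete linear orders.

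\begin{prop}\label{order}
Let $R\subseteq D^2$ be definable. Assume that for $e\in C$ the row $R(e,D)$ and the column $R(D,e)$ are finite subsets of $C$ or complements of such sets. If infinitely many of these rows are cofinite, then only finitely many of these columns are finite.
\end{prop}
\begin{proof}
Suppose that the set $X_0\subseteq C$ of elements with cofinite row and the set $Y_0\subseteq C$ of elements with finite column are both infinite. Fix $a\in D\setminus C$. The trace of $R(D,a)$ is $X_0$. Define a preorder on $D$ by
\[y\preceq y'\iff R(D,y)\cap R(D,a)\subseteq R(D,y'),\]
and let $\prec$ be its strict part. For $l\in Y_0$ the set $R(D,l)\cap R(D,a)$ is a finite subset of $X_0$. Hence $l\prec y$ for all $y$ outside a finite subset of $C$, and $y\preceq l$ implies $y\in Y_0$.

Let $\preceq$ be defined over a finite set $A\ni c$. Choose $a'\in D\setminus C$ such that $\tp(a'/KA)$ is finitely satisfiable in $Y_0$. The set $\{y:y\preceq a'\}$ has trace $Y_0$. Let $Z$ be a $KAa'$-definable subset of it which isolates a point among the nonalgebraic types over $KAa'$ that are finitely satisfiable in $Y_0$. We name $Aa'$ and the finitely many parameters of $Z$. Put $L=Z\cap C$ and $W(y)=\{z\in Z:y\not\prec z\}$. Then $L$ is infinite and we have:
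\begin{enumerate}[(1)]
\item $W(l)$ is a finite subset of $L$ for all $l\in L$.
\item Every nonempty definable family of sets indexed by a subset of $Z$ has maximal and minimal members. This holds because $a'$ is a limit of elements with finitely many predecessors.
\item Every $K$-definable set meets $L$ in a finite or cofinite subset of $L$.
\end{enumerate}
For finite $B$ let $Q_B$ be the set of all $y\in Z\setminus L$ such that $\tp(y/KB)$ is finitely satisfiable in $L$, and let $Q=Q_\emptyset$. A finite subset of $Z$ is contained in $W(y)$ for any of its $\prec$-maximal elements $y$. So (1) gives:
\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item If $y\in Q_B$, then $W(y)\subseteq Q_B\cup L$. The type over $KB$ of any tuple from $Q_B\cup L$ is finitely satisfiable in $L$.
\end{enumerate}

Call $B$ \emph{conservative} if, for all $n$, every $KB$-definable $n$-ary relation agrees on $L^n$ with a $K$-definable one. By (3), $Q_B$ is then the locus of a complete type over $KB$. A \emph{gauge} over $B$ is a $KB$-definable family of sets $\Lambda(y)\subseteq Z$ with $L\subseteq\Lambda(y)$ for $y\in Q_B$. For conservative $B$ and $y\in Q_B$, the intersection of the sets $\Lambda(y)$ over all gauges is $Q_{By}\cup L$.

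\medskip\noindent\emph{Claim 1.} Let $B$ be conservative. For every gauge $\Lambda$ over $B$ there is a gauge $\Lambda'$ over $B$ such that $\Lambda'(x)\subseteq\Lambda(y)$ for all $x\preceq y$ in $Q_B\cup L$.

\medskip
We may shrink $\Lambda$ so that $\Lambda(y)$ is a downward closed subset of $\{z\in Z:z\preceq y\}$. Put
\[\Delta(y)=\{x\in Z:x\preceq y,\ x\notin\Lambda(y),\ \Lambda(y)\subsetneq\Lambda(x)\}.\]
If $y\in Q_B$ and $x\in\Delta(y)$, then $x\in Q_B$ and $\Delta(x)\subseteq\Delta(y)$. So if $\Delta$ were nonempty on $Q_B$, the family $(\Lambda(x):x\in\Delta(y))$ would have no maximal member. Hence there is $l_0\in L$ such that $\Delta(y)=\emptyset$ for all $y\succ l_0$ in $L$.

Let $\Lambda'(x)=\{z\in Z:l_0\prec x\text{ and }W(z)\subseteq\Lambda(x)\}$. This is a gauge. Suppose that $x\preceq y$ are in $L$ and $z\in\Lambda'(x)\setminus\Lambda(y)$. Then $z\preceq x$, so $x\notin\Lambda(y)$. Also $\Lambda(y)\subseteq W(z)\setminus\{z\}\subsetneq\Lambda(x)$. Thus $x\in\Delta(y)$, which is impossible. By (4) the inclusion extends from $L$ to $Q_B\cup L$.

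\medskip\noindent\emph{Claim 2.} If $B$ is conservative and $b\in Q_B$, then $Bb$ is conservative.

\medskip
Let $\psi(\bar z,y)$ be a formula over $KB$. For $x,y\in Z$ call $x$ adjacent to $y$ if $x\preceq y$ and no element of $Z$ lies strictly between them. If $y\in Q_B$, every such $x$ lies in $Q_B$, and so has the same type as $y$ over $KB$. Therefore
\[\Lambda(y)=\{z\in Z:\psi(\bar z,x)\leftrightarrow\psi(\bar z,y)\text{ for all $\bar z$ from $W(z)$ and $x$ adjacent to $y$}\}\]
is a gauge. Take $\Lambda'$ from Claim 1. Let $\bar z$ be a tuple from $L$, and let $x$ be $\prec$-minimal among the elements of $Z$ with $\bar z\subseteq\Lambda'(x)$. Almost all elements of $L$ satisfy this inclusion, so $x\in L$. Every $y\succeq x$ in $L$ is joined to $x$ by a finite chain of adjacent elements, and $\psi(\bar z,\cdot)$ is constant along this chain. Hence $\psi(\bar z,x)\leftrightarrow\psi(\bar z,b)$. This defines $\psi(\bar z,b)$ on $L$ by a formula over $KB$, and the claim follows.

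\medskip
For $x,y\in Q$ write $x\ll y$ if $x\in Q_y$. This implies $x\prec y$.

\medskip\noindent\emph{Claim 3.} If $x\ll y$ and $z\in Q$, then $x\ll z$ or $z\ll y$. If $B$ is conservative, $x,y\in Q_B$ and $x\ll y$, then $x\in Q_{By}$.

\medskip
Suppose that $z\notin\Lambda_0(y)$ for some gauge $\Lambda_0$ over $\emptyset$, and let $\Lambda$ be any gauge over $\emptyset$. By (4),
\[\Lambda'(y)\cap\bigcap\{\Lambda(u):u\in W(y)\setminus\Lambda_0(y)\}\]
defines a gauge, so this set contains $x$. Either $z\in W(y)$ or $y\prec z$, and in both cases $x\in\Lambda(z)$. For the second assertion, a gauge over $B$ agrees on $L^2$ with a $K$-definable family. By (4) they agree on $(Q_B\cup L)^2$, so the latter family is a gauge over $\emptyset$.

\medskip
By Claim 3, $\ll$-incomparability is an equivalence relation on $Q$, and its classes are linearly ordered. Let $\alpha$ be a countable ordinal. Choose $(b_i)_{i<\alpha}$ such that $\tp(b_i/Kb_{<i})$ is nonalgebraic and finitely satisfiable in $L$. Then $b_j\ll b_i$ for $i<j$. By Claim 2 all finite subsets of the sequence are conservative. Let $\Pi(x)$ be the partial type which says that $x\in Q$ and that for each $i$ either $x\ll b_i$ or $b_i\ll x$.

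Suppose that a consistent formula $\varphi(x,b_{i_1},\ldots,b_{i_n})$, with $i_1<\cdots<i_n$ and further parameters in $K$, implies $\Pi$. Let $x$ be a $\prec$-minimal solution. Then $x\in Q$ and $x\notin Q_{b_{i_1}\ldots b_{i_n}}$. So there is some $j$ such that, with $B=b_{i_1}\ldots b_{i_{j-1}}$ and $b=b_{i_j}$, we have $x\in Q_B\setminus Q_{Bb}$. By Claim 3, $x\ll b$ fails. Hence $b\ll x$, and $b\in Q_{Bx}$. By (4) we can replace $b_{i_j},\ldots,b_{i_n}$ by a tuple $\bar l$ from $L$ so that $x$ is a minimal solution of $\varphi(x,B,\bar l)$. But as $x\in Q_B$, this formula has a solution in $L$, which is $\prec x$.

So some countable model $N_\alpha$ contains all $b_i$ and omits $\Pi$. The classes in $Q(N_\alpha)$ have the reverse order type of $\alpha$. Both $Q$ and $\ll$ are invariant over the finitely many parameters we have named. Hence $T$ has uncountably many countable models, contrary to our assumption.
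\end{proof}

Fix a nonalgebraic global type $\p$ which is finitely satisfiable in $C$. A \emph{Morley sequence} is a realization of some power $\p^{(n)}$ over $K$. The type $\p^{(n)}$ is the average of an ultrafilter on $C^n$, and ``for most $\bar b$'' refers to this ultrafilter. The pregeometry we now construct is familiar from minimal structures; see~\cite{P82,PT11,T11}.

\begin{lemma}\label{sym}
Let $\bar a$ be a Morley sequence of length $n$.
\begin{enumerate}
\item The trace of a $K\bar a$-definable subset of $D$ is finite or cofinite in $C$.
\item Every permutation of a Morley sequence of length $n+1$ is a Morley sequence.
\item If $X(\bar a)$ is $K\bar a$-definable and negligible, then $X(\bar b)$ is a finite subset of $C$ for most $\bar b\in C^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first derive 3 from 2. Let $x$ realize $\p$ over $K\bar a$. Then $x\notin X(\bar a)$, and $\bar a$ realizes $\p^{(n)}$ over $Kx$. So most $X(\bar b)$ miss $x$ and are therefore finite.

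We prove 1 and 2 by induction, the case $n=0$ being clear. Let $R(\bar a)\subseteq D^2$ be $K\bar a$-definable. Take a Morley sequence $\bar a_1\bar a_2\bar a_3$ of length $3n$. Let $R$ consist of the pairs which belong to at least two of the relations $R(\bar a_i)$. All these relations agree on $C^2$.

Let $e\in C$. By 1, the column of $R(\bar a_i)$ at $e$ has the form $E\triangle X(\bar a_i)$, where $E$ is a finite subset of $C$ or the complement of one, and $X(\bar a_i)$ is null. By 3, the three sets $X(\bar a_i)$ are pairwise disjoint. So the column of $R$ at $e$ is $E$. The same argument applies to rows.

Apply Proposition~\ref{order} to $R$ and to its transpose. After passing to the complement if necessary, all but finitely many rows and columns at elements of $C$ are cofinite. If $\bar aaa'$ is a Morley sequence, it follows that the column of $R(\bar a)$ at $a$ has cofinite trace, and that both $(a,a')$ and $(a',a)$ lie in $R(\bar a)$. This gives 1 and 2 for $n+1$.
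\end{proof}

Call a finite set $J$ \emph{independent} if it is enumerated by a Morley sequence. Let $[J]$ be the union of the negligible $KJ$-definable subsets of $D$. So $x\in D\setminus[J]$ if and only if $x$ realizes $\p$ over $KJ$. Let $J^*$ consist of $K$ and the codes of all definable subsets of $[J]$. We regard the elements of $[J]$ as members of $J^*$. By Lemma~\ref{sym}(3) and compactness, a definable subset of $[J]$ is pseudofinite. In particular every nonempty definable family of its subsets has a minimal member.

\begin{lemma}\label{star}
Every $x\in D\setminus[J]$ realizes $\p$ over $J^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{sym}(3), a finite tuple from $J^*$ lies in a $KJ$-definable set $Y(J)$ such that $Y(\bar b)$ is finite, and hence contained in $K$, for most $\bar b$. For a formula $\psi$ consider
\[\forall u{\in}Y(J)\;\bigl(\psi(x,u)\leftrightarrow\psi(x',u)\bigr).\]
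This holds when $xx'J$ is a Morley sequence, because $x\equiv_Kx'$. By symmetry it holds when $Jxx'$ is a Morley sequence. So it holds for our $x$ and most $x'\in C$.
\end{proof}

In particular $J'\subseteq[J]$ implies $[J']\subseteq[J]$. Together with Lemma~\ref{sym}(2), this shows that the independent sets are those of a pregeometry on $D$, in which $J$ spans $[J]$ and $\emptyset$ spans $C$. For the rest of the section $\rk$ denotes its rank. Tuples of the same length which are independent over $J$ have the same type over $J^*$.

\begin{prop}\label{ratio}
For every definable $X\subseteq D$, either $X$ or $D\setminus X$ has finite rank.
\end{prop}
\begin{proof}
Write $X_z=\varphi(D,z)$. Say that $z$ splits if $X_z$ and its complement both have infinite rank, and suppose that some $z$ splits. This is a closed condition on $\tp(z/K)$. Let $\zeta(z)$ isolate a point among the splitting types over $K$, and let $S$ be the trace which this type determines. For $e\in C$ put
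\[\Zz_e=\{z:\ \models\zeta(z)\text{ and }(e\in X_z\Leftrightarrow e\notin S)\}.\]
No member of $\Zz_e$ splits. By compactness there is $n_e$ such that for each $z\in\Zz_e$ one of $X_z$ and $D\setminus X_z$ has rank at most $n_e$.

Given $m$, let $\bar a\bar bx$ be independent, with $\bar a$ and $\bar b$ of length $m$. There are solutions $z$ of $\zeta$ such that $X_z$ contains $\bar a$ and misses $\bar b$, both with $x\in X_z$ and with $x\notin X_z$. So the same is true with some $e_m\in C$ in place of $x$. Hence for some $z_m\in\Zz_{e_m}$ both $X_{z_m}$ and its complement have rank at least $m$. We pass to a subsequence and negate $\varphi$ if necessary. Then all $X_{z_m}$ have finite rank, and either all or none of the $e_m$ lie in $S$. In particular the sets $\Zz_{e_m}$ are uniformly definable.

\medskip\noindent\emph{Claim.} There is a formula $\theta(z,w)$ over $K$ such that for every $m$ there are an independent set $B$ and a tuple $w$ from $B^*$ for which
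\[\rho(w)=\sup\{\rk(X_z/B):\ \models\theta(z,w)\}\]
is finite and at least $m$.

\medskip
Take a set $X_z$ with a finite basis $B$ of size greater than $n_{e_m}$. Take a $K$-conjugate $X_{z'}$ whose basis is independent over $B$. Then $Y=X_z\setminus X_{z'}$ is null and $B\subseteq Y\subseteq[B]$. Let $w$ consist of $e_m$ and the code of $Y$, and let $\theta(z,w)$ say that $z\in\Zz_{e_m}$ and $X_z\cap Y=\emptyset$. Then $\rho(w)\le n_{e_m}$. If we conjugate $z_m$ over $K$ so that a basis of $X_{z_m}$ is independent over $B$, then $X_{z_m}\cap Y\subseteq C\cap Y=\emptyset$. So $\rho(w)\ge m$, and the claim is proved.

\medskip
By Lemma~\ref{star}, any $\rho(w)$ elements which are independent over $B$ lie in some $X_z$ with $\theta(z,w)$. So $\rho(w)$ does not change if we enlarge $[B]$.

Fix a real number $\alpha>1$. Choose $w$ with $\rho=\rho(w)\ge m$, put $n=\lfloor\alpha\rho\rfloor$, and choose $w'$ with $n\le\rho(w')<\infty$. We may use the same $B$ for $w$ and $w'$. Let $J$ have size $n$ and be independent over $B$. Choose $s$ with $\theta(s,w')$ and $J\subseteq X_s$. We have:
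\begin{itemize}
\item[$(\dagger)$] If $B_1\supseteq B$ is independent and $\theta(s',w')$ holds, then there is $s''$ with $\theta(s'',w')$ and $X_s\cap X_{s''}=X_s\cap X_{s'}\cap[B_1]$.
\end{itemize}
To get $s''$, move a basis of $X_{s'}$ over $B_1$ to a tuple which is independent over $B_1\cup X_s$. This can be done by an automorphism which fixes $KB_1w'$ and the codes of the intersections of $X_{s'}$ with all negligible $KB_1$-definable sets.

By $(\dagger)$ with $B_1=BJ$, there is $s'$ with $\theta(s',w')$ and $J\subseteq X_s\cap X_{s'}\subseteq[BJ]$. Choose it so that $H=X_s\cap X_{s'}$ is minimal. Say that $V\subseteq H$ \emph{generates} $H$ if there is no $s''$ with $\theta(s'',w')$ and $V\subseteq X_s\cap X_{s''}\subsetneq H$. Every $V\supseteq J$ generates $H$. Conversely, by $(\dagger)$, a set which generates $H$ has rank $n$ over $B$.

For $1\le l\le k$ let $\Phi_{k,l}(w,w',s,s')$ say that there are solutions $z_j$ of $\theta(z,w)$, indexed by $j\in\mathbb Z/k$, such that the union of the sets
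\[V_i=H\cap X_{z_i}\cap X_{z_{i-1}}\cap\cdots\cap X_{z_{i-l+1}}\qquad(i\in\mathbb Z/k)\]
generates $H$. This is a formula over $K$ which depends only on $k$ and $l$.

If $l\lceil n/k\rceil\le\rho$, then $\Phi_{k,l}$ holds. Indeed, divide $J$ into pieces $J_i$ of size at most $\lceil n/k\rceil$ and choose $X_{z_j}\supseteq J_j\cup\cdots\cup J_{j+l-1}$.

If $\Phi_{k,l}$ holds, then $ln\le k\rho$, by the usual proof of Shearer's inequality. Put $r_i=\rk(V_i/BV_0\ldots V_{i-1})$ for $0\le i<k$. Then $\sum_i r_i=n$, and $r_j+\cdots+r_{j+l-1}\le\rk(X_{z_j}/B)\le\rho$ for every $j\in\mathbb Z/k$. Now sum over $j$.

Let $m$ tend to infinity and take a limit point of the types of $(w,w',s,s')$ over $K$. It contains $\Phi_{k,l}$ if $k/l>\alpha$, and $\neg\Phi_{k,l}$ if $k/l<\alpha$. As $\alpha$ varies we get $2^{\aleph_0}$ types over $K$, a contradiction.
\end{proof}

\begin{theorem}\label{mainB}
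Let $T$ be a countable complete theory with an infinite minimal model $M$. If all types over finite subsets of $M$ have finite multiplicity, then $T$ has infinitely many countable models.
\end{theorem}
\begin{proof}
Otherwise the assumptions of this section hold. A definable subset of $D$ of finite rank is negligible, by compactness. So by Proposition~\ref{ratio} every definable subset of $D$ is negligible or has negligible complement, and negligible is the same as finite rank. This gives (T2). The conditions that $\varphi(D,b)$ has infinite rank and that its complement has infinite rank are closed in $\tp(b/K)$, complementary, and invariant over $c$. This gives (T1). In (T3) we can take $b'=a$. So $D$ is tame, and Theorem~\ref{tame} applies.
\end{proof}

\end{document}
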